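\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
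\newcommand{\vep}{\varepsilon}
\newcommand{\cid}{\stackrel{\rm d}{\rightarrow}}
\newcommand{\cip}{\stackrel{\P}{\rightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Large entries and spectrum of a sample covariance matrix]{Asymptotic independence of the large entries and the entire spectrum of a sample covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbf S$ be the sample covariance matrix of $n$ observations in dimension $p\to\infty$. We determine when the positions and values of all off-diagonal entries of modulus larger than $u_n/\sqrt n$ are asymptotically independent of all eigenvalues of $\mathbf S$, uniformly over all events. The components are iid, and their density has a Lipschitz score and satisfies a logarithmic Sobolev inequality. For $p=O(n)$, independence holds if and only if $u_n\to\infty$. Equivalently, the $k$ largest entries are asymptotically independent of the spectrum if and only if $k=o(p^2)$. For $p/n\to\infty$ and $\log p=o(n^{1/4})$ there is a sharp transition from independence to maximal dependence at $u_n=\sqrt{2\log(p/n)}$. For proportional $p$ and $n$, independence also holds for a wide class of population covariance matrices. As a consequence, the extreme entries have a Poisson limit conditionally on the whole spectrum, and any eigenvalue test can be combined with any test based on the large entries. The main tool is a dimension-free covariance inequality which involves the directions of two gradients but not their size.
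\end{abstract}
\maketitle

\section{Introduction}

In genomics, finance and signal processing one often has to decide whether a large number of variables are related, on the basis of a sample which is not much larger, or even much smaller, than the number of variables. Most procedures read the sample covariance matrix in one of two ways. Spectral procedures use its eigenvalues. They include tests based on the Frobenius norm, the determinant and other linear spectral statistics \cite{BS}, and on the largest eigenvalue \cite{Johnstone}. They react to weak dependence which is spread over many variables. Entrywise procedures use its few large entries. They include maximum-type tests \cite{Jiang,HMY}, thresholding \cite{BL}, screening \cite{FLY} and tests in the style of higher criticism \cite{DJ}, and they react to sparse dependence. To use procedures of both kinds on the same data one needs their joint distribution. This has so far been derived for particular statistics, and the answer has repeatedly been asymptotic independence.

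Our aim is to prove the general statement behind these findings and to locate its boundary. We show that every function of the eigenvalues is asymptotically independent of every function of the large entries, and we find out how large ``large'' has to be.
\medskip

Let $\bX=(X_{it})$ be a $p\times n$ matrix of iid copies of a random variable $X$ with $\E[X]=0$ and $\E[X^2]=1$, where $p=p_n\to\infty$. For a deterministic positive definite matrix $\bSig=\bSig_n$ put
\[
\bY:=\bSig^{1/2}\bX,\qquad \bS:=\frac1n\bY\bY^\top=(S_{ij}),\qquad \bZ:=\sqrt n\,(\bS-\bSig)=(Z_{ij}).
\]
The columns of $\bY$ are the observations, and $\bSig=\bI$ is the null hypothesis of independence. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\bS$. For a threshold $u>0$ we consider the $\sigma$-fields
\[
\cS_n:=\sigma(\lambda_1,\dots,\lambda_p)\quad\text{and}\quad \cT_n(u):=\sigma\big(Z_{ij}\1_{\{|Z_{ij}|>u\}}:1\le i<j\le p\big).
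\]
Thus $\cT_n(u)$ records the positions and the exact values of all exceedances. Dependence is measured by the strong mixing coefficient
\[
\alpha(\mathcal A,\mathcal B):=\sup_{E\in\mathcal A,\,E'\in\mathcal B}|\P(E\cap E')-\P(E)\P(E')|,\qquad \alpha_n(u):=\alpha(\cS_n,\cT_n(u)).
\]
The function $\alpha_n$ is nonincreasing and takes values in $[0,1/4]$. The relation $\alpha_n(u_n)\to0$ covers all statistics at once. They may depend on $n$ in an arbitrary way and need not have limit distributions.

For $\bSig=\bI$ the very largest entries are described by the point process
\begin{equation}\label{eq:Nn}
N_n:=\sum_{1\le i<j\le p}\vep_{d_p(Z_{ij}-d_p)},\qquad d_p:=\sqrt{2\log\tilde p}-\frac{\log\log\tilde p+\log4\pi}{2\sqrt{2\log\tilde p}},\qquad \tilde p:=\binom p2,
\end{equation}
where $\vep_x$ is the unit mass at $x$. Heiny and Kleemann \cite{HK} proved that $N_n$ and $\tr(\bS^2)$ are asymptotically independent. Their theorem is the starting point of this work. It concerns one spectral statistic and the $O_\P(1)$ entries near the level $2\sqrt{\log p}$. Table~\ref{tab} places our results next to it.

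\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Entries & Eigenvalues & Conclusion & Reference\\
\hline
$N_n$ & $\tr(\bS^2)$ & independent & \cite{HK}\\
\hline
$N_n$ & $\cS_n$ & independent & Cor.~\ref{cor:pp}\\
\hline
$\cT_n(u_n)$, $p=O(n)$ & $\cS_n$ & independent iff $u_n\to\infty$ & Thm.~\ref{thm:main}\\
\hline
$k$ largest, $p=O(n)$ & $\cS_n$ & independent iff $k=o(p^2)$ & Cor.~\ref{cor:k}\\
\hline
$\cT_n(u_n)$, $p/n\to\infty$ & $\cS_n$ & transition at $u_n=\sqrt{2\log(p/n)}$ & Thm.~\ref{thm:tall}\\
\hline
$\cT_n(u_n)$, $\bSig$ as in (B) & $\cS_n$ & independent if $u_n\to\infty$ & Thm.~\ref{thm:sigma}\\
\hline
\end{tabular}
\medskip
\caption{Asymptotic independence of entries and eigenvalues of $\bS$. In all rows but the last, $\bSig=\bI$.}\label{tab}
\end{table}

\subsection{Related literature on maxima, sums and eigenvalues}
Chow and Teugels \cite{CT} described the joint limit of the sum and the maximum of iid variables, and Hsing \cite{Hsing} treated strongly mixing sequences. For sample covariance and correlation matrices, the Gumbel limit of the largest entry is due to Jiang \cite{Jiang}, and the Poisson limit of $N_n$ to Heiny, Mikosch and Yslas \cite{HMY}. Li and Xue \cite{LX} showed that the largest off-diagonal entry is asymptotically independent of the sum of the squared off-diagonal entries. A two-sample version is in \cite{YLX}, U-statistics of fixed order are treated in \cite{HXWP}, and dependent Gaussian variables in \cite{FJLL}. On the spectral side, \cite{ZZPZ} proves asymptotic independence of spiked eigenvalues and linear spectral statistics. We know of no earlier result on the independence of the large entries from the full spectrum, or on the critical threshold, even for Gaussian data.

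Criteria for asymptotic independence in terms of gradients are known from Malliavin calculus; see \cite{NNP,Tudor}. They require a fixed Wiener chaos or control of the derivatives of the statistics, and neither is available for arbitrary events. The ideas from analysis on which our approach builds are credited in Section~\ref{sec:strategy}.

\subsection{Structure of this paper}
Section~\ref{sec:main} states the independence theorems and their consequences for the extreme entries. Section~\ref{sec:strategy} explains the difficulties and presents the general covariance inequality, and Section~\ref{sec:test} discusses tests. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:aux} contains uniform bounds over sparse matrices and two further lemmas.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix or tensor, and $\langle\cdot,\cdot\rangle$ for the associated inner product. Further, $|\cdot|_r$ is the $\ell_r$-norm of a vector, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_r$ is the $L^r$-norm of a random element. The adjoint of a linear map $A$ is $A^\top$. The space of real symmetric $p\times p$ matrices is $\Sym$, and the rows of $\bY$ are $y_1,\dots,y_p\in\R^n$. The symbols $\cid$ and $\cip$ stand for convergence in distribution and in probability as $n\to\infty$.

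\section{Main results}\label{sec:main}

We impose the following condition, in which $\Ent(\xi):=\E[\xi\log\xi]-\E[\xi]\log\E[\xi]$.
\begin{itemize}
\item[(A)] $X$ has a density $e^{-U}$ with $U\in C^\infty(\R)$ and $\sup|U''|<\infty$, and there is a constant $\kappa$ such that $\Ent(f(X)^2)\le\kappa\,\E[f'(X)^2]$ for all smooth $f$.
\end{itemize}
Condition (A) holds for the normal law and, more generally, if $U''$ is bounded and $U$ is the sum of a uniformly convex and a bounded smooth function \cite[Chapter~5]{BGL}. It also holds for the sum of any bounded random variable and an independent normal variable of arbitrarily small fixed variance \cite{Zim}. No symmetry or matching of moments is assumed.

\subsection{The threshold for asymptotic independence}

\begin{theorem}\label{thm:main}
Assume {\rm (A)}, $\bSig=\bI$ and $p=O(n)$. Then $\alpha_n(u_n)\to0$ if and only if $u_n\to\infty$.
\end{theorem}

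The threshold may grow arbitrarily slowly. This changes when the dimension is much larger than the sample size.

\begin{theorem}\label{thm:tall}
Assume {\rm (A)}, $\bSig=\bI$, $p/n\to\infty$ and $\log p=o(n^{1/4})$. Fix $\epsilon\in(0,2)$.
\begin{enumerate}
\item[(i)] If $u_n^2\ge(2+\epsilon)\log(p/n)$, then $\alpha\big(\sigma(\bY^\top\bY),\cT_n(u_n)\big)\to0$. In particular, $\alpha_n(u_n)\to0$.
\item[(ii)] If $u_n^2\le(2-\epsilon)\log(p/n)$, then $\alpha_n(u_n)\to1/4$.
\end{enumerate}
\end{theorem}

In case (i) the exceedances are therefore asymptotically independent of all lengths and mutual distances of the observations. In case (ii), as the proof shows, they determine the fluctuations of $\tr(\bS)$.

Next we allow dependent components.
\begin{itemize}
\item[(B)] We have $p/n\to\gamma\in(0,\infty)$, the norms $\|\bSig\|$ and $\|\bSig^{-1}\|$ are bounded, and the empirical spectral distribution of $\bSig$ converges weakly to a law $H$. All but a bounded number of the eigenvalues of $\bSig$ lie in a fixed compact set $\mathcal K\subset(0,\infty)$ such that
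\begin{equation}\label{eq:B}
\gamma\int\frac{t^2}{(t-\sigma)^2}\,H(dt)\in(1,\infty]\qquad\text{for all }\sigma\in\mathcal K.
\end{equation}
\end{itemize}
Condition \eqref{eq:B} is the usual condition under which a population eigenvalue $\sigma$ creates no outlier. Thus (B) admits finitely many bounded spikes, and it places no restriction on the eigenvectors or the sparsity of $\bSig$. It holds, for instance, for Toeplitz matrices with a positive Lipschitz spectral density. There $\mathcal K$ is the range of the density and the integral is infinite.

\begin{theorem}\label{thm:sigma}
Assume {\rm (A)} and {\rm (B)}. If $u_n\to\infty$, then $\alpha_n(u_n)\to0$.
\end{theorem}

\subsection{Order statistics and the point process of the entries}

Let $\cT_n^{k}$ be generated by the positions and values of the $k$ entries $S_{ij}$, $i<j$, of largest modulus.

\begin{corollary}\label{cor:k}
Under the conditions of Theorem~\ref{thm:main}, $\alpha(\cS_n,\cT_n^{k_n})\to0$ if and only if $k_n=o(p^2)$.
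\end{corollary}

\begin{proof}
Let $K_n(u)$ be the number of pairs $i<j$ with $|Z_{ij}|>u$. For fixed $u$, the ratio $K_n(u)/\tilde p$ is a U-statistic of the rows with variance $O(1/p)$. Hence $K_n(u)/\tilde p\cip2(1-\Phi(u))$, where $\Phi$ is the standard normal distribution function. If $k_n=o(p^2)$, there is thus a sequence $u_n\to\infty$ with $\P(K_n(u_n)\ge k_n)\to1$. On this event the exceedances of $u_n$ determine the $k_n$ largest entries, so $\alpha(\cS_n,\cT_n^{k_n})\le\alpha_n(u_n)+o(1)$. If $k_n\ge cp^2$ along a subsequence, then $\P(K_n(u)\le k_n)\to1$ along it for some fixed $u$, and $\alpha_n(u)\le\alpha(\cS_n,\cT_n^{k_n})+o(1)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Let $N$ be a Poisson process on $\R$ with intensity $e^{-x}dx$. If $X$ is sub-Gaussian, $\bSig=\bI$ and $\log p=o(n^{1/3})$, then $N_n\cid N$ in the vague topology by \cite[Theorem~3.2]{HMY}. This convergence survives conditioning on all eigenvalues.

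\begin{corollary}\label{cor:pp}
Assume {\rm (A)}, $\bSig=\bI$ and $\log p=o(n^{1/4})$. For every bounded continuous functional $F$ on the space of point measures,
\[
\E[F(N_n)\mid\lambda_1,\dots,\lambda_p]\cip\E[F(N)].
\]
In particular, if $\zeta_n$ are $\cS_n$-measurable random elements of a Polish space and $\zeta_n\cid\zeta$, then $(\zeta_n,N_n)\cid(\zeta,N)$ with $\zeta$ and $N$ independent.
\end{corollary}

\begin{proof}
Put $u_n=\sqrt{3\log p}$. Theorems~\ref{thm:main} and \ref{thm:tall}, applied along subsequences, give $\alpha_n(u_n)\to0$. Let $N_n'$ consist of the points in \eqref{eq:Nn} with $Z_{ij}>u_n$. It is $\cT_n(u_n)$-measurable, so
\[
\E\big|\E[F(N_n')\mid\cS_n]-\E[F(N_n')]\big|\le4\sup|F|\,\alpha_n(u_n)\to0.
\]
The processes $N_n$ and $N_n'$ agree on $(d_p(u_n-d_p),\infty)$, and the left endpoint tends to $-\infty$. Hence $(N_n,N_n')\cid(N,N)$, and the claims follow.
\end{proof}

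One may take for $\zeta_n$ a vector of linear spectral statistics, the rescaled extreme eigenvalues, a local eigenvalue process in the bulk or the smallest gap, or several of these together, whenever they converge.

Condition (A) is much stronger than the moment conditions in \cite{HK}, and we do not claim that it is optimal. However, no moment condition can replace it.

\begin{example}
There is a perfect set of algebraically independent numbers in $[1,2]$; see \cite{Myc}. Let $X$ be symmetric with variance one, and let a constant multiple of $|X|$ have an atomless law on this set. Take $\bSig=\bI$ and $p=2n$. Almost surely the $|X_{it}|$ are distinct. By algebraic independence, the value of
\[
n^2\tr(\bS^2)=\sum_{i,j,s,t}X_{is}X_{js}X_{jt}X_{it}
\]
determines all monomials in the $|X_{it}|$ which occur in this sum, together with their coefficients. The fourth powers give the moduli of the entries. The products of two squares show which entries share a row or a column, and as $p\ne n$ this identifies the rows. The other monomials give the product of the signs around each rectangle. Hence $\tr(\bS^2)$ determines all $S_{ij}^2$ up to relabeling. By Lusin's separation theorem, $\max_{i<j}|Z_{ij}|$ is almost surely a Borel function of $\tr(\bS^2)$. This maximum has a continuous law and exceeds $\sqrt{3\log p}$ with probability tending to one. Therefore $\alpha_n(\sqrt{3\log p})\to1/4$, although $X$ is bounded and the theorem of \cite{HK} applies.
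\end{example}

\subsection{Main challenges in the proofs}\label{sec:strategy}

The standard route to the independence of a sum and a maximum, followed in \cite{HK}, is inclusion-exclusion. One fixes finitely many exceedances and shows that the rows involved contribute little to the sum. This is not possible here. There can be almost $p^2$ exceedances, involving every row, and a spectral event can be destroyed by an arbitrarily small change of one entry.

We use geometric information instead. For $\bSig=\bI$ or not, the gradient with respect to $\bY$ of a smooth function of the exceedances has the form $M\bY$ with a sparse matrix $M$. The gradient of a smooth function of the eigenvalues has the form $\Gamma\bY$, where $\Gamma$ commutes with $\bS$. Both facts persist under approximation of indicator functions, although the size of the gradients blows up. We show that the two families of directions are almost orthogonal, and the next theorem turns this into a covariance bound.

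For a $C^1$ function $A$ on an open set $\cO\subset\R^\nu$, whose values are linear maps between two Euclidean spaces, put
\[
\|A\|_\cO:=\sup_\cO\|A\|,\qquad [A]_\cO^2:=\sup_\cO\max\Big\{\Big\|\sum_{a=1}^\nu(\partial_aA)^\top\partial_aA\Big\|,\ \Big\|\sum_{a=1}^\nu\partial_aA\,(\partial_aA)^\top\Big\|\Big\}.
\]
The Leibniz rule gives
\begin{equation}\label{eq:alg}
[AA']_\cO\le[A]_\cO\|A'\|_\cO+\|A\|_\cO[A']_\cO,\qquad [A^{-1}]_\cO\le\|A^{-1}\|_\cO^2[A]_\cO.
\end{equation}

\begin{theorem}[Decorrelation inequality]\label{thm:dec}
Let $\kappa,K\ge1$, $\beta\in[0,1]$ and $\delta\ge0$. Let $\mu(dx)=e^{-\cU(x)}dx$ be a probability measure on $\R^\nu$ such that $\cU$ is smooth, $\|\nabla^2\cU\|\le\kappa$, and $\Var_\mu(f)\le\kappa\,\E_\mu[|\nabla f|^2]$ for all smooth $f$. Let $\cG$ be a nonempty Borel set and $\cO:=\{x:\operatorname{dist}(x,\cG)<2\}$. Let $g,h:\R^\nu\to[0,1]$ be smooth with gradients in $L^2(\mu)$. Suppose that there are $C^1$ functions $A,B,D$ on $\cO$, whose values are linear maps from $\R^\nu$ to one Euclidean space, such that
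\begin{enumerate}
\item[(D1)] $\nabla g=D^\top A\nabla g$ and $D\nabla h=B\nabla h$ on $\cO$;
\item[(D2)] $\|A\|_\cO,\|D\|_\cO\le\kappa$, $\ \|B\|_\cO\le\beta$, and $[A]_\cO,[B]_\cO,[D]_\cO\le K$;
\item[(D3)] for all $w\in C_c^\infty(\R^\nu,\R^\nu)$,
\[
\E_\mu\Big[\1_\cO\Big(|Dw|^2+\sum_a|(\partial_aD)w|^2\Big)\Big]\le\delta^2\,\E_\mu\big[|w|^2+|\nabla w|^2\big].
\]
\end{enumerate}
Then, for every $\lambda\ge\max\{K^2,2\kappa\}$ and a constant $C$ depending only on $\kappa$,
\[
|\Cov_\mu(g,h)|\le C\Big(\beta+\frac K{\sqrt\lambda}+\lambda\delta+\lambda\sqrt{\mu(\cG^c)}\Big).
\]
\end{theorem}

Neither the dimension nor the size of $\nabla g$ and $\nabla h$ appears in the bound. The proof splits the covariance at frequency $\lambda$ of the Langevin generator of $\mu$, using the commutation relation behind the Helffer--Sj\"ostrand formula \cite{HS}. By (D3), $g$ has almost no variance at low frequencies. This is a form of noise sensitivity \cite{BKS}. At high frequencies $A$, $B$ and $D$ behave like constant matrices, and (D1) and (D2) give near orthogonality. This step is a dimension-free analogue of the commutation lemma in the theory of compensated compactness \cite{Tartar}.

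The second challenge is to make $\beta$ small. This needs a bound which is uniform over all matrices with $o(p)$ nonzero entries per row. The loss of any power of $\log p$ would spoil the sharpness of Theorem~\ref{thm:main}. We chain in the operator norm, as in \cite{KMR}, along a decomposition of sparse matrices into pieces of low rank and low entropy (Lemma~\ref{lem:decomp}). Its proof is a greedy procedure in the spirit of Frieze and Kannan \cite{FK}, and it exploits uniform convexity as in Talagrand's ellipsoid theorem \cite{Tal}.

\subsection{An application to independence testing}\label{sec:test}

Consider $H_0:\bSig=\bI$ under (A), with $\log p=o(n^{1/4})$. Choose $u_n\to\infty$ with $u_n^2\ge(2+\epsilon)\log(p/n)$. Let $P_n$ be the $p$-value of any test computed from the eigenvalues. Let $P_n'$ be the $p$-value of any test computed from the exceedances of $u_n$. Examples are the maximum, spacings of upper order statistics, thresholded sums of squares, higher criticism over levels above $u_n$, and degrees or subgraph counts in the graph of exceedances. If both $p$-values are asymptotically uniform under $H_0$, then by Theorems~\ref{thm:main} and \ref{thm:tall} the pair $(P_n,P_n')$ is asymptotically uniform on $[0,1]^2$. Hence
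\[
-2\log P_n-2\log P_n'\cid\chi^2_4\qquad\text{and}\qquad\P\big(\min\{P_n,P_n'\}\le1-\sqrt{1-x}\big)\to x,\quad x\in(0,1).
\]
No separate joint limit theorem is needed for a new pair of tests.

The results also justify inference after a look at the eigenvalues. If $E_n\in\cS_n$ has probability bounded away from zero and $\alpha_n(u_n)\to0$, then
\[
\sup_{E\in\cT_n(u_n)}|\P(E\mid E_n)-\P(E)|\le\alpha_n(u_n)/\P(E_n)\to0.
\]
Under (A) and (B), for example, simultaneous confidence intervals $S_{ij}\pm u_n/\sqrt n$ for the off-diagonal entries of $\bSig$, with $u_n\to\infty$, keep their asymptotic coverage conditionally on any such event.

\section{Proofs}\label{sec:proofs}

{\it The letters $c,C$ denote positive constants which do not depend on $n$ and can change between occurrences. Outside Section~\ref{sec:dec}, $n$ is assumed to be large.}

\subsection{Proof of Theorem \ref{thm:dec}}\label{sec:dec}

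Here expectations refer to $\mu$, constants depend only on $\kappa$, and $\langle\cdot,\cdot\rangle_\mu$ is the inner product of $L^2(\mu)$ for scalar or vector-valued functions. The operator $\cL=-\Delta+\nabla\cU\cdot\nabla$ is essentially self-adjoint on $C_c^\infty$ \cite[Section~3.2]{BGL}. Its form domain $H^1$ consists of the functions in $L^2(\mu)$ with gradient in $L^2(\mu)$. We let $\cL$ and $R:=(\lambda+\cL)^{-1}$ act componentwise and define
\[
(w,w')_+:=\lambda\langle w,w'\rangle_\mu+\langle\nabla w,\nabla w'\rangle_\mu,\qquad(w,w')_-:=\langle w,Rw'\rangle_\mu.
\]
The norms $\|\cdot\|_+$ and $\|\cdot\|_-$ are dual to each other, and $\|Rw\|_+=\|w\|_-\le\lambda^{-1/2}\|w\|_2$.

\subsubsection*{Step 1: Integration by parts.}
For a vector field $w\in C_c^\infty$ put $\nabla^*w:=\langle\nabla\cU,w\rangle-\operatorname{div}w$. Direct calculation gives
\[
\E[(\nabla^*w)^2]=\E\Big[\sum_{a,b}\partial_aw_b\,\partial_bw_a+\langle\nabla^2\cU\,w,w\rangle\Big],\qquad\cL\nabla^*w=\nabla^*(\cL w+\nabla^2\cU\,w).
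\]
The first identity shows $\|\nabla^*w\|_2\le\|w\|_+$. By duality,
\begin{equation}\label{eq:riesz}
\|\nabla f\|_-\le\|f\|_2,\qquad f\in H^1.
\end{equation}
Taking $w=\nabla f$ in it and passing to the closure, we get for $f$ in the domain of $\cL$
\begin{equation}\label{eq:bochner}
\|\nabla^2f\|_2^2\le\|\cL f\|_2^2+\kappa\|\nabla f\|_2^2.
\end{equation}
The second identity gives $\langle\nabla Rf,(\lambda+\cL)w\rangle_\mu=\langle\nabla f-\nabla^2\cU\,\nabla Rf,w\rangle_\mu$. By essential self-adjointness,
\begin{equation}\label{eq:commute}
\nabla Rf=R\nabla f-R(\nabla^2\cU\,\nabla Rf),\qquad f\in H^1.
\end{equation}

\subsubsection*{Step 2: Multipliers.}
Let $F$ be a bounded, locally Lipschitz, matrix-valued function on $\R^\nu$. Define $\|F\|_\infty$ and $[F]$ like $\|F\|_\cO$ and $[F]_\cO$, with essential suprema over $\R^\nu$. We claim that
\begin{align}
\|Fw\|_\pm&\le\big(\|F\|_\infty+\lambda^{-1/2}[F]\big)\|w\|_\pm,\label{eq:mult}\\
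|(Fw,w')_--(w,F^\top w')_-|&\le2\lambda^{-1/2}[F]\,\|w\|_-\|w'\|_-.\label{eq:adj}
\end{align}
For $\|\cdot\|_+$, \eqref{eq:mult} is the Leibniz rule. For $\|\cdot\|_-$ it follows by duality from the bound for $F^\top$. For \eqref{eq:adj} put $z=Rw$ and $z'=Rw'$. The difference in question equals
\[
(z,F^\top z')_+-(Fz,z')_+=\sum_a\Big(\langle\partial_az,(\partial_aF)^\top z'\rangle_\mu-\langle(\partial_aF)z,\partial_az'\rangle_\mu\Big),
\]
and its modulus is at most $[F](\|\nabla z\|_2\|z'\|_2+\|z\|_2\|\nabla z'\|_2)$. This proves the claim.

\subsubsection*{Step 3: Localization.}
Put $\varrho:=\sqrt{\mu(\cG^c)}$ and
\[
\chi:=(1-\operatorname{dist}(\cdot,\cG))_+,\qquad\tilde\chi:=\min\{1,(3-2\operatorname{dist}(\cdot,\cG))_+\}.
\]
Extend $\tilde A:=\tilde\chi A$, $\tilde B:=\tilde\chi B$ and $\tilde D:=\tilde\chi D$ by zero. Their seminorms $[\cdot]$ are at most $CK$. Let $\xi:=\chi\nabla g$ and $\zeta:=\chi\nabla h$. As $\tilde\chi=1$ on the support of $\chi$, (D1) gives
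\[
\xi=\tilde D^\top\tilde A\xi,\qquad\tilde D\zeta=\tilde B\zeta\qquad\text{on }\R^\nu.
\]
We have $\nabla g-\xi=\nabla((1-\chi)g)+g\nabla\chi$. Both $1-\chi$ and $|\nabla\chi|$ are at most $\1_{\cG^c}$ almost everywhere. Thus \eqref{eq:riesz}, and the same argument for $h$, yield
\begin{equation}\label{eq:loc}
\|\nabla g-\xi\|_-,\ \|\nabla h-\zeta\|_-\le2\varrho,\qquad\|\xi\|_-,\ \|\zeta\|_-\le3.
\end{equation}
By \eqref{eq:mult} also $\|\tilde A\xi\|_-\le C$. Writing $h=(\lambda+\cL)Rh$, we split
\begin{equation}\label{eq:split}
\Cov(g,h)=\langle\nabla g,\nabla Rh\rangle_\mu+\lambda\Cov(Rg,h).
\end{equation}

\subsubsection*{Step 4: High frequencies.}
By \eqref{eq:commute}, \eqref{eq:riesz} and $\|\nabla Rh\|_2\le\lambda^{-1/2}$, the first term in \eqref{eq:split} differs from $(\nabla g,\nabla h)_-$ by at most $\kappa/\lambda$. By \eqref{eq:loc}, the latter differs from $(\xi,\zeta)_-$ by at most $C\varrho$. Finally, \eqref{eq:adj} and \eqref{eq:mult} give
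\[
|(\xi,\zeta)_-|=|(\tilde D^\top\tilde A\xi,\zeta)_-|\le|(\tilde A\xi,\tilde B\zeta)_-|+\frac{CK}{\sqrt\lambda}\le C\Big(\beta+\frac K{\sqrt\lambda}\Big).
\]

\subsubsection*{Step 5: Low frequencies.}
Since $\lambda\ge2\kappa$, \eqref{eq:commute} implies $\|\nabla Rg\|_2\le2\|R\nabla g\|_2$. With the Poincar\'e inequality and \eqref{eq:loc} we obtain
\[
|\Cov(Rg,h)|\le C\|R\nabla g\|_2\le C(\|R\xi\|_2+\varrho).
\]
Let $z$ be a vector field with $\|z\|_2=1$, and let $w=Rz$. Then $\lambda\|w\|_2$, $\lambda\|\nabla w\|_2^2$ and $\|\cL w\|_2$ are at most one, and $\|\nabla^2w\|_2^2\le2$ by \eqref{eq:bochner}. Condition (D3) extends to $H^1$ by density. We apply it to $w$ and to each $\partial_aw$. Since
\[
\partial_a(\tilde Dw)=(\partial_a\tilde\chi)Dw+\tilde\chi(\partial_aD)w+\tilde\chi D\partial_aw,
\]
this gives $\|\tilde Dw\|_+^2\le C\delta^2(\lambda\|w\|_2^2+\lambda\|\nabla w\|_2^2+\|\nabla^2w\|_2^2)\le C\delta^2$. Therefore
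\[
\langle R\xi,z\rangle_\mu=\langle\tilde A\xi,\tilde Dw\rangle_\mu\le\|\tilde A\xi\|_-\|\tilde Dw\|_+\le C\delta.
\]
So $\|R\xi\|_2\le C\delta$, and the second term in \eqref{eq:split} is at most $C\lambda(\delta+\varrho)$ in modulus. \qed

\subsection{Preparations for the proofs of independence}\label{sec:prep}

We apply Theorem~\ref{thm:dec} to the law $\mu$ of $\bY$ on $\R^{p\times n}$. The index $a$ now runs over the entries of $\bY$. By (A) and the bounds on $\bSig$ and $\bSig^{-1}$, the Hessian of the logarithm of the density of $\mu$ is bounded uniformly in $n$. By tensorization, $\mu$ satisfies a logarithmic Sobolev inequality with a constant independent of $n$. This implies the Poincar\'e inequality and the concentration bound
\begin{equation}\label{eq:conc}
\P(|f(\bY)-\E[f(\bY)]|>t)\le2e^{-ct^2}\qquad\text{for all $1$-Lipschitz }f;
\end{equation}
see \cite[Chapter~5]{BGL}. In particular $X$ is sub-Gaussian. We also use \cite[Theorem~4.6.1]{Ver}: if a $k\times m$ matrix $V$ has independent, centered, isotropic and uniformly sub-Gaussian columns, then with probability at least $1-2e^{-t^2}$
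\begin{equation}\label{eq:cov}
\|m^{-1}VV^\top-\bI\|\le C\max\{x,x^2\},\qquad x=(\sqrt k+t)/\sqrt m.
\end{equation}

Let $u=u_n\to\infty$. Fix $\eta\in(0,1/2]$ and put
\[
v:=(1-\eta)u,\qquad\Omega=\Omega(\bY):=\{(i,j):i\ne j,\ |Z_{ij}|>v\}.
\]
The projection $P_\Omega$ sets the entries of a matrix outside $\Omega$ to zero. Choose a smooth $\psi:\R\to[0,1]$ with $\psi(z)=0$ for $|z|\le(u+v)/2$, $\psi(z)=1$ for $|z|\ge u$, and $|\psi'|\le C/u$. Define $J:\Sym\to\R^{p\times n}$ and $\Psi:\Sym\to\Sym$ by
\[
JM:=\frac{M\bY}{\sqrt n},\qquad(\Psi M)_{ij}:=\1_{\{i\ne j\}}\psi(Z_{ij})M_{ij},\qquad\text{so that}\quad J^\top V=\frac{V\bY^\top+\bY V^\top}{2\sqrt n}.
\]
We take
\begin{equation}\label{eq:DA}
D:=\Psi J^\top,\qquad A:=(DD^\top+\mathrm{Id}-\Psi^2)^{-1}D.
\end{equation}
In each case below we choose an integer $d=d_n\le p$ such that
\begin{equation}\label{eq:b}
b:=d\log^3(ep/d)\to\infty\qquad\text{and}\qquad b=o(\min\{n,p\}),
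\end{equation}
and a set $\cG$ whose elements satisfy, among other conditions,
\begin{itemize}
\item[(G1)] each row of $\Omega$ has at most $d$ elements;
\item[(G2)] $c\le x^\top\bS x\le C$ for all unit vectors $x$ with at most $d$ nonzero coordinates.
\end{itemize}
There are $\binom pd\le e^b$ possible supports. So \eqref{eq:cov} and a union bound show that (G2) holds with probability tending to one.

\subsubsection*{Bounds for $A$ and $D$.}
Let $\bY'\in\cO$ and choose $\bY\in\cG$ with $|\bY'-\bY|<2$. Then (G2) holds at $\bY'$ with other constants. In particular, all rows have length at most $C\sqrt n$, and $|Z_{ij}(\bY')-Z_{ij}(\bY)|\le C$. Since $u-v\to\infty$, the maps $\Psi$ and $\partial_a\Psi$ at $\bY'$ annihilate all entries outside $\Omega=\Omega(\bY)$. Applying (G2) to the rows of $M$, we get at $\bY'$
\[
c|M|^2\le|JM|^2\le C|M|^2\qquad\text{whenever }M=P_\Omega M.
\]
Thus $\|P_\Omega J^\top\|\le C$ and $DD^\top\ge c\Psi^2$. Hence $A$ is well defined and $\|A\|_\cO,\|D\|_\cO\le C$. Using $|\nabla Z_{ij}|^2=(|y_i|^2+|y_j|^2)/n$ for $i\neq j$, and (G1), we find
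\[
\sum_a|(\partial_a\Psi)M|^2\le\frac C{u^2}|P_\Omega M|^2,\qquad\sum_a|(\partial_aJ)M|^2=|M|^2,\qquad\sum_a|\Psi(\partial_aJ)^\top V|^2\le\frac dn|V|^2.
\]
Together with \eqref{eq:alg} this gives $[D]_\cO,[A]_\cO\le C$ and
\begin{equation}\label{eq:dD}
\sum_a|(\partial_aD)V|^2\le C(u^{-2}+d/n)|V|^2=o(1)|V|^2\qquad\text{on }\cO.
\end{equation}

\subsubsection*{Functions of the exceedances.}
Let $\rho$ be a smooth function with bounded derivative which vanishes on $[-u,u]$ and is strictly increasing outside this interval. The variables $\rho(Z_{ij})$, $i<j$, generate $\cT_n(u)$. Hence the indicator of any event in $\cT_n(u)$ is an $L^2$-limit of functions
\begin{equation}\label{eq:g}
g=\tilde g\big((\rho(Z_{ij}))_{i<j}\big),\qquad\tilde g\in C_c^\infty,\quad0\le\tilde g\le1.
\end{equation}
For such $g$ we have $\nabla g=JM$, where $M\in\Sym$ has zero diagonal and $M_{ij}=\partial g/\partial Z_{ij}$ for $i<j$. These entries vanish unless $|Z_{ij}|>u$, so $\Psi M=M$. It follows that $\nabla g=D^\top M$ and $A\nabla g=M$. This is the first identity in (D1).

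It remains in each case to construct $B$ and to bound the term $|Dw|^2$ in (D3).

\subsection{Proof of Theorem \ref{thm:sigma} and of sufficiency in Theorem \ref{thm:main}}

By passing to subsequences we may assume that either (B) holds, or $\bSig=\bI$ and $p/n\to0$. Take $\eta=1/2$. By \eqref{eq:cov} there is $C_0$ such that $\|\bZ\|\le C_0\sqrt p$ with probability tending to one. On this event $\sum_jZ_{ij}^2\le C_0^2p$ for each $i$. So (G1) holds with $d:=\lceil C_0^2p/v^2+\sqrt p\,\rceil$, which satisfies \eqref{eq:b}. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\max_{i\ne j}\P(|Z_{ij}|>v)\le C/u^2.
\end{equation}
Put $\bW:=\sqrt{n/p}\,(\bS-\bI)$. Within distance $2$ of the set $\{\|\bZ\|\le C_0\sqrt p\}$ we have $\|\bY\|\le C_1\sqrt n$ and $\|\bW\|\le C_1$ for a constant $C_1$.

\subsubsection*{Step 1: Definition of $B$.}
Fix $\beta\in(0,1)$, and let $\theta\in(0,1)$ be a constant to be chosen depending on $\beta$. Take finitely many nonnegative $f_k\in C_c^\infty(\R)$, each supported in a subinterval of $[-C_1-1,C_1+1]$ of length $\theta$, such that $\sum_kf_k^2\le1$ with equality on $[-C_1,C_1]$. Then
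\[
0\le\omega(x,y):=\sum_kf_k(x)f_k(y)\le\1_{\{|x-y|\le\theta\}}.
\]
Define
\[
F_k:=f_k(\bW),\qquad G_k:=\bS f_k(\bW),\qquad\Pi M:=\sum_kF_kMF_k,\qquad B:=\Psi\Pi J^\top.
\]
In an eigenbasis of $\bW$, the self-adjoint map $\Pi$ multiplies each entry by a value of $\omega$. Thus $\|\Pi\|\le1$. Moreover, $\omega^2\le\omega$ and $\bS\ge0$ give
\begin{equation}\label{eq:pinch}
|J\Pi M|^2=\tr\big((\Pi M)\bS(\Pi M)\big)\le\sum_k\tr(MF_kMG_k).
\end{equation}
We let $\cG$ be the set on which $\|\bZ\|\le C_0\sqrt p$, (G2) holds, and
\begin{equation}\label{eq:G3}
\|J\Pi P_\Omega\|\le\beta/2.
\end{equation}

The indicator of any event in $\cS_n$ is an $L^2$-limit of functions $h=\tilde h(\tr\bS,\dots,\tr\bS^p)$ with $\tilde h\in C_c^\infty$ and $0\le\tilde h\le1$. For such $h$ we have $\nabla h=\Gamma\bY$, where $\Gamma$ is at each point a polynomial in $\bS$. Then $J^\top\nabla h=\sqrt n\,\Gamma\bS$ commutes with $\bW$, so it is fixed by $\Pi$ on $\cO$. This is the second identity in (D1).

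\subsubsection*{Step 2: Regularity of $B$.}
Let $\bY_t$ be the $t$-th column of $\bY$ and $e_i$ the $i$-th coordinate vector. For $a=(i,t)$ we have $\partial_a\bW=(e_i\bY_t^\top+\bY_te_i^\top)/\sqrt{np}$. On $\cO$ it follows for $x\in\mathbb C^p$ that
\[
\sum_a|(\partial_a\bW)x|^2\le\frac2{np}\big(p|\bY^\top x|^2+|\bY|^2|x|^2\big)\le C|x|^2.
\]
Fourier inversion and Duhamel's formula $\partial_ae^{\mathrm it\bW}=\mathrm i\int_0^te^{\mathrm i(t-s)\bW}(\partial_a\bW)e^{\mathrm is\bW}ds$ now give $\sum_a|(\partial_aF_k)x|^2\le C_\theta|x|^2$. Hence $[\Pi]_\cO\le C_\theta$. Since $\sum_a|(\partial_aJ)^\top V|^2\le(p/n)|V|^2$, we also have $\|J\|_\cO,[J]_\cO\le C$. By \eqref{eq:alg}, $[B]_\cO\le C_\theta$.

The matrix $F_k$ is the upper left block of $\phi\left(\begin{smallmatrix}0&\bY\\ \bY^\top&0\end{smallmatrix}\right)$, where $\phi(x)=f_k((x^2-n)/\sqrt{np})$. On the support of $\phi$ we have $|x|\le C\sqrt n$, so $|\phi'|\le C_\theta/\sqrt p$. Functional calculus on symmetric matrices preserves Lipschitz constants for the Frobenius norm. The same applies to $G_k$, and therefore
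\begin{equation}\label{eq:lip}
\bY\mapsto F_k\ \text{ and }\ \bY\mapsto G_k\ \text{ are $C_\theta/\sqrt p$-Lipschitz on }\R^{p\times n}.
\end{equation}
For $\bY'$ and $\bY$ as in Section~\ref{sec:prep}, \eqref{eq:G3} and \eqref{eq:lip} give
\[
\|B(\bY')\|\le\|J(\bY')\Pi(\bY')P_{\Omega(\bY)}\|\le\beta/2+C_\theta/\sqrt p\le\beta.
\]
So (D2) holds with $K=C_\theta$ and with a constant $\kappa$ which does not depend on $\beta$.

\subsubsection*{Step 3: The probability of $\cG$.}
We show that \eqref{eq:G3} holds with probability tending to one if $\theta$ is small. For deterministic $M\in\Sym$ define the quadratic form $\mathfrak q(M):=\sum_k\E[\tr(MF_kMG_k)]$. By \eqref{eq:pinch}, \eqref{eq:lip}, (G1) and Lemma~\ref{lem:bilinear},
\begin{equation}\label{eq:toq}
\|J\Pi P_\Omega\|^2\le\sup\{\mathfrak q(M):M=P_\Omega M,\ |M|\le1\}+o_\P(1).
\end{equation}
We decompose
\[
\mathfrak q(M)=\sum_k\tr\big(M\,\E[F_k]\,M\,\E[G_k]\big)+\sum_{i,j,l,m}M_{ij}M_{lm}\sum_k\Cov\big((F_k)_{jl},(G_k)_{mi}\big).
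\]
By \eqref{eq:lip} and the Poincar\'e inequality, the $p^2\times p^2$ cross-covariance matrix of $F_k$ and $G_k$ has operator norm at most $C_\theta/p$. Its Frobenius norm is thus at most $C_\theta$. So the coefficients of the second quadratic form have a bounded sum of squares.

For the first form we use the basis $z_i$, the measures $\tau_i$, the function $s_n$ and the integer $k_0$ of Lemma~\ref{lem:atoms}. By part (i) of that lemma, the form equals
\[
\sum_{i,j}m_{ij}(z_i^\top Mz_j)^2+o(1)|M|^2,\qquad m_{ij}:=\iint\omega(x,y)s_n(y)\,\tau_i(dx)\tau_j(dy)\le C.
\]
We have $s_n(y)\le s_n(x)+C\theta$ whenever $\omega(x,y)\ne0$. By part (ii) we can therefore fix $\theta$ so small that $m_{ij}\le\beta^2/10$ for large $n$ whenever $\max\{i,j\}>k_0$. The at most $k_0^2$ other terms define a quadratic form whose coefficients again have a bounded sum of squares. Altogether,
\[
\mathfrak q(M)\le\frac{\beta^2}8|M|^2+\sum_{i,j,l,m}c_{ijlm}M_{ij}M_{lm},\qquad\sum_{i,j,l,m}c_{ijlm}^2\le C_\theta,
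\]
with deterministic $c_{ijlm}$. For $M=P_\Omega M$ with $|M|\le1$, the square of the first sum is at most $\sum_{(i,j)\in\Omega}\sum_{l,m}c_{ijlm}^2$. By \eqref{eq:cheb} this has expectation at most $C_\theta/u^2\to0$. In view of \eqref{eq:toq}, we conclude that $\mu(\cG)\to1$.

\subsubsection*{Step 4: Condition {\rm (D3)} and conclusion.}
The function $\chi_0:=(1-(\|\bY\|-C_1\sqrt n)_+)_+$ is $1$-Lipschitz and equals one on $\cO$. For $w\in C_c^\infty$ put $f:=\chi_0J^\top w$. Then $|f|^2+|\nabla f|^2\le C(|w|^2+|\nabla w|^2)$ almost everywhere. Lemma~\ref{lem:small} and \eqref{eq:cheb} give
\[
\E[\1_\cO|Dw|^2]\le\sum_{i\ne j}\E\big[\1_{\{|Z_{ij}|>v\}}f_{ij}^2\big]\le\frac C{\log u}\,\E\big[|w|^2+|\nabla w|^2\big].
\]
Together with \eqref{eq:dD} this is (D3) with $\delta=\delta_n\to0$.

The bound of Theorem~\ref{thm:dec} does not depend on $g$ and $h$, so it passes to indicators. For each fixed large $\lambda$ we get
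\[
\limsup_{n\to\infty}\alpha_n(u_n)\le C\big(\beta+C_\theta/\sqrt\lambda\big).
\]
Let first $\lambda\to\infty$ and then $\beta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:tall}(i)}

By monotonicity we may assume $u^2=(2+\epsilon)\log(p/n)$. Fix $\eta$ so small that $a_0:=(1-3\eta)(1-\eta)^2(1+\epsilon/2)>1$, and let
\[
\mathcal R:=\{y\in\R^n:|y|^2\le(1+2\eta)n,\ |y|_\infty\le2n^{1/4}\}.
\]
We have $\log\E[e^{tX}]\sim t^2/2$ as $t\to0$, and $vn^{-1/4}\to0$. Chernoff's bound therefore gives
\begin{equation}\label{eq:q}
\sup_{y\in\mathcal R}\P\big(|\langle y,y_2\rangle|>v\sqrt n\big)\le2e^{-v^2+(1+3\eta)v^2/2}=2(n/p)^{a_0}=:q.
\end{equation}
Put $d:=\lceil6pq+3\log p\rceil$. Then $b\le6pq\log^3(e/q)+4\log^4(ep)=o(n)$, so \eqref{eq:b} holds. Let $\cG$ be the set on which (G1), (G2) and the following conditions hold:
\begin{itemize}
\item $|y_i|^2\le(1+\eta)n$ and $|y_i|_\infty\le n^{1/4}$ for all $i$;
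\item all $n$ singular values of $\bY$ lie in $[\sqrt p/2,2\sqrt p]$;
\item $|\bY^\top M\bY|\le\beta_n\sqrt{np}\,|M|$ for all $M\in\Sym$ with $M=P_\Omega M$.
\end{itemize}
The first two conditions hold with probability tending to one by Bernstein's inequality, the sub-Gaussian tail of $X$, and \eqref{eq:cov}. Given $y_i\in\mathcal R$, the size of the $i$-th row of $\Omega$ is binomial with mean at most $d/6$. It exceeds $d$ with probability at most $2^{-d}=o(1/p)$, which takes care of (G1). By Lemma~\ref{lem:tall} we can then choose $\beta_n\to0$ so that $\mu(\cG)\to1$. On $\cO$ all rows belong to $\mathcal R$.

Define $\Lambda:\R^{n\times n}\to\R^{p\times n}$ by $\Lambda F:=\bY F/\sqrt p$, and put
\[
B:=D\Lambda(\Lambda^\top\Lambda)^{-1}\Lambda^\top.
\]
Indicators of events in $\sigma(\bY^\top\bY)$ are $L^2$-limits of functions $h=\tilde h(\bY^\top\bY)$ with $\tilde h\in C_c^\infty$ and $0\le\tilde h\le1$. The gradient of such a function lies in the range of $\Lambda$, so (D1) holds. We have
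\[
\sum_a|(\partial_a\Lambda)F|^2=|F|^2,\qquad\sum_a|(\partial_a\Lambda)^\top V|^2=\frac np|V|^2,
\]
and the singular values of $\Lambda$ lie in $[1/3,3]$ on $\cO$. Hence $[B]_\cO\le C$. For $\bY'$ and $\bY$ as in Section~\ref{sec:prep} and $|M|\le1$,
\[
|B(\bY')^\top M|\le\frac C{\sqrt{np}}\big|\bY'^\top(\Psi(\bY')M)\bY'\big|\le C\beta_n+\frac C{\sqrt n}.
\]
Thus (D2) holds with a fixed $K$ and with $\beta\to0$.

To verify (D3), let $w_i$ be the rows of $w$ and $E_{ij}:=\{y_i,y_j\in\mathcal R,\ |Z_{ij}|>v\}$. Then
\[
\1_\cO|Dw|^2\le\frac1n\sum_{i\ne j}\1_{E_{ij}}\langle w_i,y_j\rangle^2.
\]
Let $\E_j$ denote integration over $y_j$ alone. By \eqref{eq:q}, $\E_j[\1_{E_{ij}}]\le q$. Split $w_i=\bar w+(w_i-\bar w)$ with $\bar w:=\E_j[w_i]$. Given the other rows, $\langle\bar w,y_j\rangle$ is sub-Gaussian with parameter $C|\bar w|$, so
\[
\E_j\big[\1_{E_{ij}}\langle\bar w,y_j\rangle^2\big]\le Cq\log(1/q)\,\E_j[|w_i|^2].
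\]
On $E_{ij}$ we have $|y_j|^2\le2n$. Lemma~\ref{lem:small} and the Poincar\'e inequality, both in the variable $y_j$, give
\[
\E_j\big[\1_{E_{ij}}\langle w_i-\bar w,y_j\rangle^2\big]\le2n\,\E_j\big[\1_{E_{ij}}|w_i-\bar w|^2\big]\le\frac{Cn}{\log(1/q)}\,\E_j[|\nabla_{y_j}w_i|^2].
\]
Summation over $i$ and $j$ yields
\[
\E[\1_\cO|Dw|^2]\le C\,\frac pn\,q\log(1/q)\,\E[|w|^2]+\frac C{\log(1/q)}\,\E[|\nabla w|^2].
\]
Both coefficients tend to zero because $a_0>1$. With \eqref{eq:dD} we obtain (D3) with $\delta_n\to0$. Apply Theorem~\ref{thm:dec}, and let $n\to\infty$ and then $\lambda\to\infty$. \qed

\subsection{Proof of necessity in Theorem \ref{thm:main} and of Theorem \ref{thm:tall}(ii)}

Here $\bSig=\bI$. Let $\varphi$ be smooth with compact support in $[u_n,\infty)$. Then
\[
T:=\sum_{i<j}\varphi(Z_{ij})
\]
is $\cT_n(u_n)$-measurable. Put $\varphi_1(y):=\E[\varphi(\langle y,y_2\rangle/\sqrt n)]$. Hoeffding's decomposition gives
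\begin{equation}\label{eq:hoeff}
\Var\Big(T-(p-1)\sum_i\varphi_1(y_i)\Big)\le p^2\,\E[\varphi(Z_{12})^2].
\end{equation}
The variables $\langle x,y_2\rangle$, $|x|=1$, have uniformly bounded moments of every order. By H\"older's inequality we thus have, for $r>1$ and smooth $f$ with $f'$ of at most exponential growth,
\begin{equation}\label{eq:holder}
\big|\nabla_y\E[f(\langle y,y_2\rangle/\sqrt n)]\big|\le C_rn^{-1/2}\,\E\big[|f'(\langle y,y_2\rangle/\sqrt n)|^r\big]^{1/r}.
\end{equation}

\subsubsection*{Necessity in Theorem~\ref{thm:main}.}
Suppose that $u_n\le u$ along a subsequence, where $u\ge1$ is fixed. Fix a nonzero $\varphi\ge0$ supported in $(u,\infty)$. By \eqref{eq:holder} and the Poincar\'e inequality, $\Var(\varphi_1(y_1))\le C/n$. Hence $\Var(T)\le Cp^2$ by \eqref{eq:hoeff}. Consider the spectral statistic
\[
T':=n\tr\big((\bS-\bI)^2\big)-2(p-1)\tr(\bS)+p(p-1)=2\sum_{i<j}\xi_{ij}+\sum_iZ_{ii}^2,
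\]
where $\xi_{ij}:=Z_{ij}^2-S_{ii}-S_{jj}+1$. We have $\E[\xi_{ij}\mid y_i]=\E[\xi_{ij}\mid y_j]=0$, and $\|\xi_{12}\|_4$ and $\|Z_{11}^2\|_4$ are bounded. Burkholder's inequality, applied in $j$ and then in $i$, gives $\|T'-\E[T']\|_4\le Cp$. Moreover, by the central limit theorem,
\[
\frac{\Cov(T,T')}{p(p-1)}=\E[\varphi(Z_{12})\xi_{12}]+\Cov(\varphi_1(y_1),Z_{11}^2)\to\int\varphi(z)(z^2-1)\,d\Phi(z)>0.
\]
Davydov's inequality \cite{Dav} states that
\[
|\Cov(T,T')|\le C\alpha_n(u_n)^{1/4}\,\|T-\E[T]\|_2\,\|T'-\E[T']\|_4.
\]
So $\alpha_n(u_n)$ stays away from zero along the subsequence. \qed

\subsubsection*{Proof of Theorem~\ref{thm:tall}{\rm (ii)}.}
By monotonicity we may assume that $u=u_n$ satisfies $u^2=(2-\epsilon)\log(p/n)$. Fix $\eta>0$ with $(1-\epsilon/2)(1+\eta)(1+3\eta)<1$, and put $\theta:=(1+\eta)u$ and $t:=\eta u/2$. We take
\[
\varphi(z):=\chi(z)e^{\theta z-\theta^2/2},
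\]
where $\chi:\R\to[0,1]$ is smooth, equals one on $[\theta-t,\theta+t]$, vanishes outside $(\theta-2t,\theta+2t)$, and satisfies $|\chi'|\le1$. For $\vartheta=O(u)$ let
\[
m_\vartheta(y):=\E\big[\exp\big(\vartheta\langle y,y_2\rangle/\sqrt n-\vartheta^2/2\big)\big].
\]
For a fixed integer $k\ge1$ the variable $\zeta:=X_{11}(X_{21}+\dots+X_{k+1,1})$ is centered and sub-exponential with variance $k$. Therefore
\begin{equation}\label{eq:mom}
\E[m_\vartheta(y_1)^k]=e^{-k\vartheta^2/2}\,\E\big[e^{\vartheta\zeta/\sqrt n}\big]^n=\exp\big(O(u^3/\sqrt n)\big)\to1.
\end{equation}
In particular $m_\vartheta(y_1)\to1$ in $L^4$, and by the choice of $\eta$
\begin{equation}\label{eq:phi2}
\E[\varphi(Z_{12})^2]\le e^{\theta^2/2+2t\theta}\,\E[m_\theta(y_1)]=o(p/n).
\end{equation}

We claim that
\begin{equation}\label{eq:lin}
\Var\big(\varphi_1(y_1)-\theta^2S_{11}/2\big)=o(\theta^4/n).
\end{equation}
The function $\phi(s):=\log\E[e^{sX}]$ is convex and at most $Cs^2$, so $|\phi'(s)-s|\le Cs^2$ on $\R$. The $l$-th partial derivative of $m_\theta$ at $y$ is $m_\theta(y)\theta n^{-1/2}\phi'(\theta y(l)/\sqrt n)$. Hence
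\begin{equation}\label{eq:lin1}
\big\|\nabla m_\theta(y_1)-\theta^2y_1/n\big\|_2^2\le C\,\frac{\theta^4}n\Big(\|m_\theta(y_1)-1\|_4^2+\frac{\theta^2}n\Big)=o(\theta^4/n).
\end{equation}
Next, $f(z):=(1-\chi(z))e^{\theta z-\theta^2/2}$ vanishes for $|z-\theta|\le t$, and therefore
\[
|f'(z)|\le(\theta+1)\sum_\pm\exp\big(\theta z-\theta^2/2\pm t(z-\theta)-t^2\big).
\]
Inserting this into \eqref{eq:holder} gives
\[
|\nabla(m_\theta-\varphi_1)(y)|\le\frac{C_r\theta}{\sqrt n}\sum_\pm\exp\Big(-\frac{t^2}2+\frac{(r-1)(\theta\pm t)^2}2\Big)\,m_{r(\theta\pm t)}(y)^{1/r}.
\]
For a fixed $r>1$ close enough to one, both exponents are at most $-t^2/4$. By \eqref{eq:mom} we get $\|\nabla(m_\theta-\varphi_1)(y_1)\|_2^2=o(1/n)$. Together with \eqref{eq:lin1} and the Poincar\'e inequality, this proves \eqref{eq:lin}.

From \eqref{eq:hoeff}, \eqref{eq:phi2} and \eqref{eq:lin} we obtain
\[
\Var\Big(\frac{2T}{(p-1)\theta^2}-\tr(\bS)\Big)=o(p/n).
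\]
On the other hand, $\sqrt{n/p}\,(\tr(\bS)-p)$ is asymptotically normal with variance $\Var(X^2)>0$. So the events $\{T>\E[T]\}\in\cT_n(u)$ and $\{\tr(\bS)>p\}\in\cS_n$ have probabilities tending to $1/2$, and the probability of their symmetric difference tends to zero. Hence $\alpha_n(u)\to1/4$. \qed

\section{Auxiliary results}\label{sec:aux}

For $1\le d\le p$ let $\cM_d$ be the set of $M\in\Sym$ with $|M|\le1$ and at most $d$ nonzero entries in each row. Put $\ell:=\log(ep/d)$ and $b:=d\ell^3$. In Lemmas~\ref{lem:decomp}--\ref{lem:tall} the indices $m,r,s$ run over powers of two. We repeatedly use that $\sum_mm\,x_m^2\le2\sum_{i\ge1}x_i^2$ for every nonincreasing sequence $x_i\ge0$.

\begin{lemma}\label{lem:decomp}
There are an absolute constant $C$ and finite sets $\cD_r\subset\Sym$, $r=1,2,4,\dots$, with the following properties. Each element of $\cD_r$ has rank at most $2r$ and operator norm at most one, and $\#\cD_r\le e^{Cbr}$. Every $M\in\cM_d$ can be written as
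\[
M=\sum_ra_r\Delta_r\qquad\text{with}\quad\Delta_r\in\cD_r,\quad a_r\ge0,\quad\sum_rr\,a_r^2\le C.
\]
\end{lemma}

\begin{proof}
Let $q:=\ell+1$ and $q':=1+1/\ell\in(1,2]$, which are conjugate exponents. For $L\in\Sym$ with rows $L_i$ put $Q(L):=\sum_i|L_i|_{q'}^2$. H\"older's inequality gives $Q(M)\le d^{1-2/q}$ for $M\in\cM_d$. The uniform convexity inequality for $\ell_{q'}$ from \cite{BCL}, summed over the rows, reads
\begin{equation}\label{eq:bcl}
\frac{Q(L)+Q(L')}2\ge Q\Big(\frac{L+L'}2\Big)+\frac1\ell\,Q\Big(\frac{L-L'}2\Big).
\end{equation}

\emph{Step 1: Test functionals.} We construct a finite family $\mathcal F$ of linear functionals on $\Sym$, with costs $c(\phi)\ge1$, such that for all $L\in\Sym$
\begin{equation}\label{eq:tests}
\|L\|\le\max_{\phi\in\mathcal F}\phi(L),\qquad c(\phi)\phi(L)^2\le C\ell^2p^{2/q}Q(L),\qquad\sum_{\phi\in\mathcal F}e^{-c(\phi)}\le\frac12.
\end{equation}
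For $m\le p$ take a $1/2$-net, of size at most $5^{2m}$, of the unit sphere of each coordinate subspace of dimension $\min\{2m,p\}$. Let $\mathcal V_m$ be the set of pairs $(x,y)$ such that $x$ lies in one of these nets and $y\in\{0,\pm1\}^p$ has at most $m$ nonzero coordinates. Then $\log\#\mathcal V_m\le Cm\log(ep/m)$. With $c_m:=C'm\log(ep/m)$ and a large absolute constant $C'$ we get $\sum_m\#\mathcal V_m\,e^{-c_m}\le1/2$. Put $T_m:=\max_{(x,y)\in\mathcal V_m}x^\top Ly$.

Let $z$ be a unit vector, and let $z_1^*\ge z_2^*\ge\dots$ be the ordered moduli of its coordinates. Let $z^{(m)}$ retain the coordinates of ranks $m,\dots,2m-1$. Then
\[
z^\top Lz=\sum_m\Big(z^{(m)}+2\sum_{s<m}z^{(s)}\Big)^\top Lz^{(m)}.
\]
The vector in parentheses has length at most $2$ and at most $2m$ nonzero coordinates. The vector $z^{(m)}$ is $z_m^*$ times a convex combination of admissible vectors $y$. Hence $|z^\top Lz|\le4\sum_mz_m^*T_m$, and the Cauchy--Schwarz inequality gives $\|L\|^2\le32\sum_mT_m^2/m$. Now put
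\[
\Theta:=32\sum_{m\le p}c_mm^{2/q-1}\le Cp^{2/q}\sum_{j\ge0}(j+2)2^{-2j/q}\le C\ell^2p^{2/q}.
\]
To $(x,y)\in\mathcal V_m$ we associate $\phi(L):=(\Theta/c_m)^{1/2}m^{-1/q}\,x^\top Ly$, with cost $c_m$. If $\phi(L)\le t$ for all $\phi$, then $T_m^2\le t^2c_mm^{2/q}/\Theta$ and so $\|L\|\le t$. Since $|x^\top Ly|\le Q(L)^{1/2}m^{1/q}$, we also have $c(\phi)\phi(L)^2\le\Theta\,Q(L)$. This proves \eqref{eq:tests}.

\emph{Step 2: Encoding.} Fix $M\in\cM_d$. We run an infinite procedure whose state consists of a level $h>0$ and a closed convex set $\mathcal C\subset\Sym$ containing $M$. Initially $h=1$ and $\mathcal C=\Sym$. In each step let $L$ be the unique minimizer of $Q$ on $\mathcal C$, and proceed as follows.
\begin{enumerate}
\item[(a)] If $\|M-L\|\le h$, record $L$, write a special symbol of cost $1$, and halve $h$.
\item[(b)] Otherwise choose $\phi\in\mathcal F$ with $\phi(M-L)>h$, write the symbol $\phi$, and intersect $\mathcal C$ with the half-space $\{L':\phi(L'-L)\ge h\}$.
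\end{enumerate}
The symbols written so far determine the state and the recorded matrices, without reference to $M$. Let $L'$ be the minimizer after a step of type (b). The midpoint of $L$ and $L'$ lies in the old set, so \eqref{eq:bcl} and \eqref{eq:tests} give
\[
Q(L')-Q(L)\ge\frac{Q(L'-L)}{2\ell}\ge\frac{c(\phi)h^2}{C\ell^3p^{2/q}}.
\]
These increments add up to at most $Q(M)\le d^{1-2/q}$. Also $(p/d)^{2/q}\le e^2$, and the squared levels of the steps of type (a) have sum at most $4/3$. Thus the sum over all steps of the cost times the squared level is at most $Cb$.

Let each step last for a time equal to its cost, and let $h(t)$ be the level at the start of the step in progress at time $t$. Then $h(t)$ is nonincreasing and $\int_0^\infty h(t)^2dt\le Cb$. Consequently
\[
\sum_rr\,h(br)^2\le C.
\]
Let $L_r$ be the last matrix recorded in a step completed by time $br$, or zero if there is none. Then $\|M-L_r\|\le2h(br)$, and $L_r$ is determined by a word of total cost at most $br$. The sum of $e^{-\text{cost}}$ over all finite words is at most $\sum_{k\ge0}(1/2+1/e)^k\le8$. So $L_r$ takes at most $8e^{br}$ values as $M$ ranges over $\cM_d$.

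\emph{Step 3: Reduction of the rank.} Let $\widehat L_r$ be obtained from $L_r$ by keeping the $r$ eigenvalues of largest modulus, with a fixed rule for ties. Denote singular values by $\sigma_1\ge\sigma_2\ge\dots$, with $\sigma_i=0$ for $i>p$. Weyl's inequality gives
\[
\epsilon_r:=\|M-\widehat L_r\|\le2h(br)+\sigma_{r+1}(L_r)\le4h(br)+\sigma_{r+1}(M),
\]
so that $\sum_rr\epsilon_r^2\le C$. With $\widehat L_{1/2}:=0$ and $\epsilon_{1/2}:=1$ we have $M=\sum_r(\widehat L_r-\widehat L_{r/2})$. The $r$-th summand has rank at most $2r$ and norm $a_r\le\epsilon_r+\epsilon_{r/2}$, and it takes at most $64e^{2br}$ values. Let $\cD_r$ consist of zero and of the nonzero values divided by their norms.
\end{proof}

In the next two proofs we sum over scales as follows. If $\sum_rra_r^2\le C$, $\sum_ss(a_s')^2\le C$ and $|\xi_{rs}|\le\sqrt{rs}\,k(r/s)$ for a function $k$, then the Cauchy--Schwarz inequality along each diagonal $r/s=2^j$ gives
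\begin{equation}\label{eq:schur}
\sum_{r,s}|a_ra_s'\xi_{rs}|\le C\sum_{j\in\mathbb Z}k(2^j).
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $\bY$ satisfy \eqref{eq:conc}. Let $F=F(\bY)$ and $G=G(\bY)$ take values in $\Sym$, have operator norm at most $K$, and be $K/\sqrt p$-Lipschitz for the Frobenius norms. Then with probability at least $1-Ce^{-b}$,
\[
\sup_{M\in\cM_d}\big|\tr(MFMG)-\E[\tr(MFMG)]\big|\le CK^2(b/p)^{1/4}.
\]
\end{lemma}

\begin{proof}
We may take $K=1$. For $\Delta\in\cD_r$ and $\Delta'\in\cD_s$ let $\xi$ be $\tr(\Delta F\Delta'G)$ minus its mean. The matrices $\Delta'G\Delta$ and $\Delta F\Delta'$ have norm at most one and rank at most $2\min\{r,s\}$. Hence $|\xi|\le4\min\{r,s\}$, and $\xi$ is a Lipschitz function of $\bY$ with constant $C\sqrt{\min\{r,s\}/p}$. There are at most $e^{Cb\max\{r,s\}}$ pairs $(\Delta,\Delta')$. By \eqref{eq:conc}, all of them satisfy $|\xi|\le C\sqrt{rsb/p}$ outside an event of probability $2e^{-b(r+s)}$. These probabilities sum to at most $Ce^{-b}$. Now expand both copies of $M$ by Lemma~\ref{lem:decomp} and apply \eqref{eq:schur} with $k(2^j)=C\min\{\sqrt{b/p},2^{-|j|/2}\}\le C(b/p)^{1/4}2^{-|j|/4}$.
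\end{proof}

\begin{lemma}\label{lem:tall}
Assume {\rm (A)}, $\bSig=\bI$ and $b\le n\le p$. With probability tending to one, all $M\in\cM_d$ with $\tr(M)=0$ satisfy
\[
|\bY^\top M\bY|\le C\big(n\log(ep/n)+\sqrt p\,(bn)^{1/4}\big).
\]
The right-hand side is $o(\sqrt{np})$ if $b=o(n)$ and $n=o(p)$.
\end{lemma}

\begin{proof}
For $\Delta\in\cD_r$ put $\Xi=\Xi(\Delta):=\bY^\top\Delta\bY-\tr(\Delta)\bI$. For $s\le n$ let $\|\Xi\|_{(s)}$ be the sum of its $s$ largest singular values. This is the maximum of $\tr(P^\top\Xi P')$ over $n\times s$ matrices $P,P'$ of operator norm at most one. It is at most twice the maximum over a $1/4$-net of this ball, which can be taken of size $9^{ns}$.

For fixed $P,P'$ the trace is a centered quadratic form in the entries of $\bY$. Its matrix is the Kronecker product of $\Delta$ and $PP'^\top$, with operator norm at most one and squared Frobenius norm at most $2rs$. By the Hanson--Wright inequality \cite[Theorem~6.2.1]{Ver}, it exceeds $C(\sqrt{trs}+t)$ with probability at most $2e^{-t}$. We take $t=C(br+ns)$ and use a union bound. With probability tending to one we then have $\|\bY\|\le C\sqrt p$ and, for all $r$, all $s\le n$ and all $\Delta\in\cD_r$,
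\begin{equation}\label{eq:hw}
\|\Xi\|_{(s)}\le C\big(\sqrt{(br+ns)rs}+br+ns\big).
\end{equation}
Put $\rho:=r/s$. If $\rho\ge1$, then \eqref{eq:hw}, the inequalities $b,s\le n$, and $\|\Xi\|\le Cp$ give
\[
\|\Xi\|_{(s)}\le\sqrt{rs}\,k(\rho),\qquad k(\rho):=C\min\big\{p/\sqrt\rho,\ n+\sqrt{bn\rho}\big\}.
\]
If $\rho<1$, then $2r\le s\le n$. Since $\bY^\top\Delta\bY$ has rank at most $2r$ and $|\tr(\Delta)|\le2r$, \eqref{eq:hw} gives
\[
\|\Xi\|_{(s)}\le\|\Xi\|_{(2r)}+4r^2+2rs\le Cnr=\sqrt{rs}\,k(\rho),\qquad k(\rho):=Cn\sqrt\rho.
\]
As $\tr(M)=0$, Lemma~\ref{lem:decomp} yields $\bY^\top M\bY=\sum_ra_r\Xi(\Delta_r)$. Let $F$ be a symmetric $n\times n$ matrix with $|F|=1$. Grouping its eigenvalues dyadically by rank, we write $F=\sum_{s\le n}a_s'F_s$, where $F_s$ has rank at most $s$, $\|F_s\|\le1$ and $\sum_ss(a_s')^2\le2$. Since $|\tr(\Xi F_s)|\le\|\Xi\|_{(s)}$, \eqref{eq:schur} gives
\[
\tr(\bY^\top M\bY F)\le C\sum_{j\in\mathbb Z}k(2^j)\le C\big(n\log(ep/n)+\sqrt p\,(bn)^{1/4}\big).
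\]
Taking the supremum over $F$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:atoms}
Assume {\rm (A)}, and either {\rm (B)} or $\bSig=\bI$ and $p/n\to0$. Put $\bW=\sqrt{n/p}\,(\bS-\bI)$ and $s_n(x):=1+\sqrt{p/n}\,x$. There are a fixed integer $k_0$ and deterministic orthonormal bases $z_1,\dots,z_p$ of $\R^p$ such that the probability measures $\tau_i$ given by $\int f\,d\tau_i=\E[z_i^\top f(\bW)z_i]$ have the following properties.
\begin{enumerate}
\item[(i)] For every continuous $f$ with compact support,
\[
\Big\|\E[f(\bW)]-\sum_i\Big(\int f\,d\tau_i\Big)z_iz_i^\top\Big\|\to0.
\]
\item[(ii)] For every bounded interval $I$,
\[
\lim_{\theta\downarrow0}\ \limsup_{n\to\infty}\ \max_{i>k_0}\ \sup_{x\in I}\int_{[x-\theta,x+\theta]}s_n\,d\tau_i=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\bSig=\bI$ and $p/n\to0$. Take $k_0=1$ and any orthonormal basis with $z_1=p^{-1/2}(1,\dots,1)^\top$. The rows of $\bY$ are exchangeable, so $\E[f(\bW)]$ is a linear combination of $\bI$ and $z_1z_1^\top$. This gives (i). It also shows that $\tau_2=\dots=\tau_p$ is at most twice the expected empirical spectral distribution of $\bW$. The latter converges to the semicircle law \cite{BY}, which has no atoms. This gives (ii).

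Under (B), let $z_i$ be eigenvectors of $\bSig$ with eigenvalues $\sigma_i$, labeled so that $\sigma_i\in\mathcal K$ for $i>k_0$. For $z$ in the upper half-plane let $m=m(z)$ be the solution with positive imaginary part of
\begin{equation}\label{eq:mp}
z=-\frac1m+\gamma\int\frac t{1+tm}\,H(dt).
\end{equation}
By the deterministic equivalent for the resolvent \cite[Theorem~1]{RM}, every deterministic sequence of unit vectors $x$ satisfies
\[
x^\top(\bS-z\bI)^{-1}x+z^{-1}x^\top(\bI+m\bSig)^{-1}x\to0\qquad\text{almost surely}.
\]
Since the sequence is arbitrary, bounded convergence gives
\begin{equation}\label{eq:equiv}
\big\|\E[(\bS-z\bI)^{-1}]+z^{-1}(\bI+m\bSig)^{-1}\big\|\to0.
\end{equation}
The real and imaginary parts of the functions $t\mapsto(t-z)^{-1}$ span a dense subspace of $C_0(\R)$. As $\bW$ is an affine function of $\bS$ with convergent coefficients, (i) follows.

Suppose that (ii) fails. Then along a subsequence there are $\theta_n\to0$, $x_n\to x$ and $i_n>k_0$ with $\sigma_{i_n}\to\sigma\in\mathcal K$ for which the integral stays away from zero. By \eqref{eq:equiv}, the image of $\tau_{i_n}$ under $s_n$ converges to a measure with Stieltjes transform $-1/(z(1+\sigma m(z)))$. This measure must have an atom at $x_0:=1+\sqrt\gamma\,x$, and $x_0>0$. Hence $m(x_0+\mathrm iy)\to-1/\sigma$ as $y\downarrow0$. Taking imaginary parts in \eqref{eq:mp} shows that
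\[
\gamma\int\frac{t^2|m|^2}{|1+tm|^2}\,H(dt)<1.
\]
By Fatou's lemma, $\gamma\int t^2(t-\sigma)^{-2}H(dt)\le1$. This contradicts \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that a probability measure on a Euclidean space satisfies $\Ent(f^2)\le\kappa\,\E[|\nabla f|^2]$ for all Lipschitz $f$. If an event $E$ has probability at most $q$, then for all such $f$
\[
\E[\1_Ef^2]\le\frac{\kappa\,\E[|\nabla f|^2]+\E[f^2]}{\log(1+1/q)}.
\]
\end{lemma}

\begin{proof}
Apply the entropy inequality $\E[f^2\xi]\le\Ent(f^2)+\E[f^2]\log\E[e^\xi]$ to $\xi=\1_E\log(1+1/q)$, for which $\E[e^\xi]\le2$.
\end{proof}

\end{document}
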